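\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The Gaussian law for the divisor function and Hecke eigenvalues]
{A short proof of the Gaussian law for sums of \\ the divisor function and Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lester and Yesha showed that sums of the divisor function and of Hecke eigenvalues are asymptotically Gaussian in certain short intervals and arithmetic progressions. We deduce their four theorems, in the full ranges, from one elementary proposition. The higher moments, which were the longest part of the argument, are handled by two trivial estimates.
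\end{abstract}

\maketitle

\section{Introduction}

The error term in the divisor problem,
\[
\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),
\]
is expressed by Voronoi's formula as a sum of oscillations with frequencies proportional to $\sqrt n$. Heath-Brown \cite{HB} grouped these according to the square-free part of $n$ and deduced that $x^{-1/4}\Delta(x)$ has a limiting distribution. When $d(n)$ is summed over a short interval or an arithmetic progression instead, many frequencies contribute comparably, and Lester and Yesha \cite{LY} proved that the limit is Gaussian. The purpose of this article is to give a simpler proof of their results.

Throughout, $f$ is a fixed holomorphic Hecke cusp form of even weight $k$ and level one, and
\[
f(z)=\sum_{n\ge1}\rho_f(n)n^{(k-1)/2}e(nz),\qquad
c_f=\frac{3}{\pi}\frac{(4\pi)^k}{\Gamma(k)}\iint_{SL_2(\mathbb Z)\backslash\mathbb H}y^k|f(x+iy)|^2\,\frac{dx\,dy}{y^2},
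\]
where $\rho_f(1)=1$ and $e(z)=e^{2\pi iz}$. We write $Z\Rightarrow\mathcal N(0,1)$ if
\[
\mathbb P(\alpha\le Z\le\beta)\longrightarrow\frac1{\sqrt{2\pi}}\int_\alpha^\beta e^{-t^2/2}\,dt\qquad\text{for all }\alpha<\beta.
\]

\subsection{Sums over arithmetic progressions}

The variance of these sums was studied by Lau and Zhao \cite{LZ}. For prime moduli and a fixed smooth weight, a Gaussian law was found by Fouvry, Ganguly, Kowalski and Michel \cite{FGKM}. The first two theorems of \cite{LY} are obtained there by removing the weight from that result.

\begin{theorem}\label{prog d}
Let $p\to\infty$ through the primes and let $X=p^2/\Phi(p)$, where $\Phi(p)\to\infty$ and $\log\Phi(p)=o(\log p)$. Put
\[
\mathcal M_d(X,p)=\frac1p\sum_{n\le X}d(n)-\frac X{p^2}(\log X-1+2\gamma-2\log p).
\]
If $a$ is uniformly distributed on $\mathbb F_p^\times$, then
\[
\frac{\sum_{n\le X,\ n\equiv a\ (p)}d(n)-\mathcal M_d(X,p)}{\sqrt{\pi^{-2}(X/p)\log^3(p^2/X+2)}}\Rightarrow\mathcal N(0,1).
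\]
\end{theorem}

The arXiv versions of \cite{FGKM} and \cite{LY} have $2\pi^{-2}$ in place of $\pi^{-2}$. The proof below shows that this factor $2$ must be deleted: with it, the limit has variance $1/2$. The value $\pi^{-2}$ is also what the constant of Kowalski and Ricotta \cite[\S1.1.2]{KR} for $d_N(n)$ becomes on putting $N=2$.

\begin{theorem}\label{prog f}
With $p$, $X$ and $a$ as in Theorem \ref{prog d},
\[
\frac{\sum_{n\le X,\ n\equiv a\ (p)}\rho_f(n)-p^{-1}\sum_{n\le X}\rho_f(n)}{\sqrt{c_fX/p}}\Rightarrow\mathcal N(0,1).
\]
\end{theorem}

\subsection{Sums over short intervals}

Here the variance was evaluated by Ivi\'c \cite{Ivic}. The main theorem of \cite{LY} determines the distribution, and is the counterpart of a theorem of Hughes and Rudnick \cite{HR} on lattice points in thin annuli.

\begin{theorem}\label{main}
Let $T\to\infty$, and let $L=L(T)\to\infty$ with $\log L=o(\log T)$. If $x$ is uniformly distributed on $[T,2T]$, then
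\[
\frac{\Delta(x+\sqrt x/L)-\Delta(x)}{x^{1/4}\sqrt{8\pi^{-2}L^{-1}\log^3L}}\Rightarrow\mathcal N(0,1).
\]
\end{theorem}

\begin{theorem}\label{main f}
Let $A_f(x)=\sum_{n\le x}\rho_f(n)$. With $T$, $L$ and $x$ as in Theorem \ref{main},
\[
\frac{A_f(x+\sqrt x/L)-A_f(x)}{x^{1/4}\sqrt{c_f/L}}\Rightarrow\mathcal N(0,1).
\]
\end{theorem}

Leung \cite{Leung} has extended these results to general $L$-functions, under a weaker bound on the coefficients and, in degree at least three, the Lindel\"of hypothesis. The proofs in \cite{HR}, \cite{LY} and \cite{Leung} follow a common pattern. The average over $x$ is smoothed, each moment is expanded over set partitions, and the relations $\sum\pm r_j\sqrt q=0$ are counted by means of a multiple integral.

We need none of these three steps. In the random model, let $Z_q$ be the normalized contribution of the frequencies $r\sqrt q$, where $q$ is square-free. The triangle inequality gives $Z_q\ll L^{\varepsilon}q^{-1/2}$, and orthogonality gives $\E Z_q^2\ll L^{-1+\varepsilon}q^{-1/2}$. Multiplied together, these bounds show that every cumulant beyond the second tends to zero. Only the size of the coefficients matters, and this is the same for progressions. So the argument also yields Theorems \ref{prog d} and \ref{prog f}, without appeal to the central limit theorem of \cite{FGKM}.

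Much is retained from earlier work. The plan of truncating Voronoi's formula and taking moments is that of \cite{HR,FGKM,LY}. The model indexed by square-free numbers goes back to \cite{HB}, and Lemma \ref{roots} is a form of an argument in \cite{HR,LY}. In Section \ref{sec prog} the auxiliary weight and the splitting at $p/2$ are taken from \cite{LY}. Our bound for the cumulants is Lyapunov's classical condition, which Iksanov, Kabluchko and Marynych \cite{IKM} have applied to almost periodic processes with linearly independent frequencies.

The proof of Theorems \ref{main} and \ref{main f} consists of Sections \ref{sec dual} and \ref{sec short} alone.

\section{The distribution of the dual sum}\label{sec dual}

We treat both sequences at once. For $n\ne0$ and $Y\ge2$ let either
\[
\tau(n)=d(|n|),\quad\sigma^2(Y)=\pi^{-2}Y\log^3Y,\qquad\text{or}\qquad
\tau(n)=\rho_f(|n|),\quad\sigma^2(Y)=c_fY.
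\]
In both cases $\tau$ is real, and
\begin{equation}\label{tau}
\tau(n)\ll|n|^\varepsilon,\qquad\sum_{1\le n\le Y}\tau(n)^2\sim\sigma^2(Y)\quad(Y\to\infty).
\end{equation}
These are the divisor bound and Ramanujan's formula \cite{Ram} for $d$, and the theorems of Deligne \cite{Del} and Rankin \cite{Ran} for $f$. As usual, $\varepsilon>0$ is arbitrarily small and may change from line to line.

Call a continuous function $W:\mathbb R\setminus\{0\}\to\mathbb C$ \emph{admissible} if
\[
W(y)\ll\min\{|y|^{-1/4},|y|^{-3/4}\}\qquad\text{and}\qquad\int_{\mathbb R}|W(y)|^2\,dy=1.
\]
Fix such a function and put
\[
c_n=\frac{\tau(n)W(n/Y)}{\sigma(Y)}.
\]
Since $\sigma(Y)\gg Y^{1/2}$, we have
\begin{equation}\label{cn}
c_n\ll Y^{\theta-1/2}|n|^{-\theta+\varepsilon}\qquad(1/4\le\theta\le3/4).
\end{equation}

\subsection{The variance}

\begin{lemma}\label{variance}
As $Y\to\infty$, we have $\sum_{n\ne0}|c_n|^2\to1$ and $\sum_{|n|>Y^2}|c_n|^2\to0$.
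\end{lemma}

\begin{proof}
By \eqref{tau}, the quantity $\sigma^{-2}(Y)\sum_{1\le n\le yY}\tau(n)^2$ tends to $y$ for each $y>0$, and is $\ll y\log^3(2+y)$ uniformly in $y$ and $Y$. For $j\in\mathbb Z$, consider the sum of $|c_n|^2$ over $2^j<|n|/Y\le2^{j+1}$. As $W$ is continuous, this sum tends to the integral of $|W|^2$ over $2^j<|y|\le2^{j+1}$. It is also $\ll2^{-|j|/2}(1+|j|)^3$, uniformly in $j$ and $Y$. Both claims follow by dominated convergence in the sum over $j$.
\end{proof}

\subsection{Higher moments}

The letter $q$ always denotes a positive square-free integer. By a \emph{model} we mean an orthonormal family $(\eta_n)_{n\ne0}$ of complex random variables, with $\E\eta_n=0$ and $|\eta_n|\le2$, such that the subfamilies $(\eta_{\pm qr^2})_{r\ge1}$ for different $q$ are mutually independent.

\begin{proposition}\label{clt}
Let $Y\to\infty$, let $(\eta_n)$ be a model, and let $(\xi_n)$ be random variables, which may vary along with $Y$. Suppose that $c_n\xi_n+c_{-n}\xi_{-n}$ and $c_n\eta_n+c_{-n}\eta_{-n}$ are real for every $n$, and that for all fixed $m,A\ge1$
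\begin{equation}\label{match}
\E(\xi_{n_1}\cdots\xi_{n_m})=\E(\eta_{n_1}\cdots\eta_{n_m})+O(Y^{-A})
\end{equation}
uniformly for $0<|n_j|\le Y^2$. Then
\[
Z:=\sum_{0<|n|\le Y^2}c_n\xi_n\Rightarrow\mathcal N(0,1).
\]
\end{proposition}

\begin{proof}
For $q\le Y^2$ let $Z_q$ be the sum of $c_n\eta_n$ over $n=\pm qr^2$ with $0<|n|\le Y^2$. The $Z_q$ are real and independent. Since $c_n\ll1$, expanding the powers and applying \eqref{match} with $A=2m+1$ gives
\[
\E Z^m=\E\Big(\sum_qZ_q\Big)^m+o(1).
\]
The sum $\sum_qZ_q$ has mean zero, and its variance tends to $1$ by Lemma \ref{variance}. Moments are polynomials in the cumulants. So, by the method of moments, it suffices to show that the $m$th cumulant $\kappa_m$ of this sum tends to zero for each $m\ge3$.

Taking $\theta=1/2$ and then $\theta=1/4$ in \eqref{cn}, we get
\[
|Z_q|\ll\sum_{r\le Y}\frac{Y^\varepsilon}{r\sqrt q}\ll\frac{Y^\varepsilon}{\sqrt q},
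\qquad
\E Z_q^2\ll\sum_{r\le Y}\frac{Y^{-1/2+\varepsilon}}{r\sqrt q}\ll\frac{Y^{-1/2+\varepsilon}}{\sqrt q}.
\]
The $m$th cumulant of $Z_q$ is a fixed linear combination of products $\prod_i\E Z_q^{m_i}$ with $\sum_im_i=m$, and is therefore $\ll\E|Z_q|^m$ by H\"older's inequality. Cumulants of independent variables add, so for $m\ge3$
\[
\kappa_m\ll\sum_q\|Z_q\|_\infty^{m-2}\,\E Z_q^2\ll Y^{-1/2+\varepsilon}\sum_{q\le Y^2}\frac1q\longrightarrow0.\qedhere
\]
\end{proof}

In each application it remains to check \eqref{match}, and to show that the quantity of interest differs from $Z$ by $o(1)$ in mean square. Such a difference does not affect the limiting distribution.

\section{The distribution in progressions}\label{sec prog}

\subsection{Preliminary lemmas}

In this section $Y=p^2/X=p^{o(1)}$, the class $a$ is uniform on $\mathbb F_p^\times$, and
\[
\xi_n=\frac1{\sqrt p}\sum_{h\in\mathbb F_p^\times}e\Big(\frac{ah+n\bar h}p\Big)
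\]
is the normalized Kloosterman sum, which is real. For any complex numbers $\beta_r$, two applications of Parseval's identity modulo $p$ give
\begin{equation}\label{parseval}
\E\Big|\sum_{r\bmod p}\beta_r\xi_r\Big|^2\le\frac1{p-1}\sum_{h\in\mathbb F_p^\times}\Big|\sum_{r\bmod p}\beta_re\Big(\frac{r\bar h}p\Big)\Big|^2\le2\sum_{r\bmod p}|\beta_r|^2.
\end{equation}
Let $\mathcal Bw(y)=\int_0^\infty w(u)\K(uy)\,du$, where for $y>0$
\[
\begin{array}{lll}
\K(y)=-2\pi Y_0(4\pi\sqrt y),&\K(-y)=4K_0(4\pi\sqrt y)&\text{in the case of }d,\\[2pt]
\K(y)=2\pi i^kJ_{k-1}(4\pi\sqrt y),&\K(-y)=0&\text{in the case of }f.
\end{array}
\]
We quote the smooth Voronoi formula with the unitarity of $\mathcal B$, and the independence of Kloosterman sums, which rests on the work of Katz \cite{Katz}. The proof in \cite{LY} depends on these as well.

\begin{lemma}[{\cite[Propositions 2.1 and 2.3]{FGKM}}]\label{voronoi}
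Let $w$ be real, smooth and compactly supported in $(0,\infty)$. Then $\int_{\mathbb R}(\mathcal Bw)^2=\int_0^\infty w^2$, and
\[
\sum_{n\equiv a\ (p)}\tau(n)w\Big(\frac nX\Big)-\frac1p\sum_{n\ge1}\tau(n)w\Big(\frac nX\Big)+R
=\sqrt{\frac X{pY}}\sum_{n\ne0}\tau(n)\,\mathcal Bw\Big(\frac nY\Big)\xi_n,
\]
where $R=p^{-2}\int_0^\infty(\log y+2\gamma-2\log p)w(y/X)\,dy$ for $d$, and $R=0$ for $f$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 3.2]{FGKM}}]\label{katz}
Let $\eta_n$, $n\ne0$, be independent random variables with density $\sqrt{4-t^2}/(2\pi)$ on $[-2,2]$. For $0<|n_j|<p/2$,
\[
\E(\xi_{n_1}\cdots\xi_{n_m})=\E(\eta_{n_1}\cdots\eta_{n_m})+O_m(p^{-1/2}).
\]
\end{lemma}

For $0<\delta<1/4$ choose a smooth $w_\delta$ with $\mathbf 1_{[2\delta,1-\delta]}\le w_\delta\le\mathbf 1_{[\delta,1]}$, $w_\delta'\ll\delta^{-1}$ and $w_\delta''\ll\delta^{-2}$. Put $W_\delta=\mathcal Bw_\delta$ and $W=\mathcal B\mathbf 1_{[0,1]}$.

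\begin{lemma}\label{bessel}
The function $W$ is admissible. Uniformly in $\delta$ and $y\ne0$,
\[
W_\delta(y)\ll\min\{|y|^{-1/4},|y|^{-3/4},\delta^{-1}|y|^{-5/4}\},\qquad W_\delta(y)-W(y)\ll\delta^{3/4}|y|^{-1/4}.
\]
\end{lemma}

\begin{proof}
The standard estimates for Bessel functions give $\K(y)\ll|y|^{-1/4}$ and $y\K'(y)\ll1+|y|^{1/4}$. The former implies the first bound for $W_\delta$, the bound for $W_\delta-W$, and the continuity of $W$.

With $\nu=0$ for $d$ and $\nu=k-1$ for $f$, Bessel's equation reads $4\pi^2\K=-(y\K')'+\nu^2\K/(4y)$ on both half-lines. We insert this in the definition of $W_\delta$ and integrate by parts once or twice, obtaining
\[
4\pi^2yW_\delta(y)=I+\int_0^1w_\delta'(u)\,uy\,\K'(uy)\,du=I-\int_0^1(uw_\delta'(u))'\,\K(uy)\,du.
\]
Here
\[
I=\frac{\nu^2}4\int_\delta^1w_\delta(u)\K(uy)\,\frac{du}u\ll\min\{1,(\delta|y|)^{-1/4}\},
\]
because $J_{k-1}(z)\ll\min\{z,z^{-1/2}\}$. The other two integrals are $\ll1+|y|^{1/4}$ and $\ll\delta^{-1}|y|^{-1/4}$ respectively. This proves the third bound for $W_\delta$, and the second for $|y|\ge1$. For $|y|<1$ the second follows from the first.

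Letting $\delta\to0$, we see that $W$ satisfies the first two bounds. Dominated convergence and Lemma \ref{voronoi} then give $\int W^2=\lim\int w_\delta^2=1$.
\end{proof}

\subsection{The proof of Theorems \ref{prog d} and \ref{prog f}}

The $\eta_n$ of Lemma \ref{katz} form a model, and \eqref{match} holds because $Y=p^{o(1)}$. So Proposition \ref{clt} applies to the real function $W$ of Lemma \ref{bessel}.

Take $\delta=p^{-2/3}$. The numerator in either theorem differs from the left side of the formula in Lemma \ref{voronoi}, with $w=w_\delta$, by
\[
\ll(\delta X/p+1)p^\varepsilon\ll p^{1/3+\varepsilon}.
\]
Up to a constant factor tending to $1$, the denominator is $\sqrt{X/(pY)}\,\sigma(Y)=p^{1/2+o(1)}$. It therefore suffices to show that
\[
\sum_{n\ne0}b_n\xi_n-Z\longrightarrow0\ \text{ in mean square},\qquad\text{where }\ b_n=\frac{\tau(n)W_\delta(n/Y)}{\sigma(Y)}.
\]

By \eqref{parseval} and Lemma \ref{bessel}, the part of this difference with $|n|<p/2$ has mean square
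\[
\ll\sum_{0<|n|\le Y^2}|b_n-c_n|^2+\sum_{|n|>Y^2}|b_n|^2\ll Y^2\delta^{3/2}+Y^{1/2}\sum_{n>Y^2}n^{-3/2+\varepsilon}=o(1).
\]
For $|n|>p/2$ we use $b_n\ll\delta^{-1}Y^{3/4}|n|^{-5/4+\varepsilon}$. The sum of these $b_n$ over any one class modulo $p$ is $\ll\delta^{-1}p^{-5/4+\varepsilon}$. So by \eqref{parseval} this part has mean square $\ll\delta^{-2}p^{-3/2+\varepsilon}=p^{-1/6+\varepsilon}$. \qed

\section{The distribution in short intervals}\label{sec short}

\subsection{Preliminary lemmas}

In this section $Y=L^2=T^{o(1)}$, the point $x$ is uniform on $[T,2T]$, and $\xi_{\pm n}=e(\pm2\sqrt{nx})$ for $n\ge1$. For real $\lambda\ne0$, one integration by parts gives
\begin{equation}\label{osc}
\E\,e(2\lambda\sqrt x)=\frac2T\int_{\sqrt T}^{\sqrt{2T}}t\,e(2\lambda t)\,dt\ll\frac1{|\lambda|\sqrt T}.
\end{equation}
Let $U_q$ be independent and uniform on the unit circle. The variables $\eta_{\pm qr^2}=U_q^{\pm r}$ form a model.

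\begin{lemma}\label{roots}
These $\xi_n$ and $\eta_n$ satisfy \eqref{match}.
\end{lemma}

\begin{proof}
There are integers $h_q$ such that
\[
\eta_{n_1}\cdots\eta_{n_m}=\prod_qU_q^{h_q},\qquad\xi_{n_1}\cdots\xi_{n_m}=e(2\lambda\sqrt x),\qquad\lambda=\sum_{j}\pm\sqrt{|n_j|}=\sum_qh_q\sqrt q.
\]
If every $h_q$ vanishes, both products equal $1$. Otherwise the first has mean zero, and $\lambda\ne0$ because the numbers $\sqrt q$ are linearly independent over $\mathbb Q$ \cite{Bes}. Now $\lambda$ is an algebraic integer of degree at most $2^m$ whose conjugates are at most $mY$ in modulus. Its norm is a nonzero integer, so $|\lambda|\ge(mY)^{-2^m}$. By \eqref{osc} the second product has mean $\ll Y^{2^m}T^{-1/2}\ll Y^{-A}$.
\end{proof}

Let $D$ stand for $\Delta$ or $A_f$. We quote the truncated Voronoi formula.

\begin{lemma}[{\cite[(12.4.4)]{Tit}, \cite[Theorem 1.2]{FI}}]\label{truncated}
For $1\le N\le x$ we have $D(x)=x^{1/4}P(\sqrt x)+O(x^{1/2+\varepsilon}N^{-1/2})$, where
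\[
P(t)=\frac1{\pi\sqrt2}\sum_{1\le n\le N}\frac{\tau(n)}{n^{3/4}}\cos\Big(4\pi\sqrt n\,t-\frac\pi4\Big).
\]
\end{lemma}

\subsection{The proof of Theorems \ref{main} and \ref{main f}}

For $y>0$ define
\[
W(y)=\frac{e(-1/8)}{2\pi\sqrt2}\cdot\frac{e(\sqrt y)-1}{y^{3/4}},\qquad W(-y)=\overline{W(y)}.
\]
This function is admissible, since $e(\sqrt y)-1\ll\min\{\sqrt y,1\}$ and
\[
\int_{\mathbb R}|W(y)|^2\,dy=2\int_0^\infty\Big(\frac{\sin\pi u}{\pi u}\Big)^2du=1.
\]
Replacing $n$ by $-n$ conjugates each of $c_n$, $\xi_n$ and $\eta_n$. Hence $Z\Rightarrow\mathcal N(0,1)$, by Lemma \ref{roots} and Proposition \ref{clt}.

Take $N=T^{3/5}$ and $x'=x+\sqrt x/L$. Then
\[
\sqrt{x'}=\sqrt x+\frac1{2L}+O(T^{-1/2}),\qquad\Big(\frac{x'}x\Big)^{1/4}=1+O(T^{-1/2}),
\]
and trivially $P,P'\ll N^{3/4+\varepsilon}\ll T^{9/20+\varepsilon}$. Thus Lemma \ref{truncated} gives
\[
\frac{D(x')-D(x)}{x^{1/4}}=P\Big(\sqrt x+\frac1{2L}\Big)-P(\sqrt x)+O(T^{-1/20+\varepsilon}).
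\]
The denominator in either theorem is exactly $x^{1/4}Y^{-3/4}\sigma(Y)$. Writing the cosines as exponentials and using $Y=T^{o(1)}$, we find that, uniformly in $x$,
\[
\frac{D(x')-D(x)}{x^{1/4}Y^{-3/4}\sigma(Y)}=\sum_{0<|n|\le N}c_n\xi_n+o(1)=Z+2\operatorname{Re}\sum_{Y^2<n\le N}c_n\xi_n+o(1).
\]
Finally, for $1\le n,n'\le N$ we have $|\sqrt n-\sqrt{n'}|\ge|n-n'|/(2\sqrt N)$ and $2|c_nc_{n'}|\le|c_n|^2+|c_{n'}|^2$. Expanding the square and applying \eqref{osc} and Lemma \ref{variance}, we obtain
\[
\E\Big|\sum_{Y^2<n\le N}c_n\xi_n\Big|^2\ll\Big(1+\sqrt{N/T}\,\log N\Big)\sum_{n>Y^2}|c_n|^2=o(1).
\]
Both theorems follow. \qed

\end{document}
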